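# A Strict Memory Hierarchy for Enumeration by Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creignou, Durand and Vollmer classified enumeration problems by the precomputation and the auxiliary memory that an $\mathbf{AC}^0$ circuit needs in order to pass from one solution to the next. They showed that constant memory adds power in the presence of precomputation, provided that $\mathbf{NP}\neq\mathbf{PSPACE}$. We remove the hypothesis and show that every single bit adds power. For $1\le s(n)\le n^{1-\varepsilon}$, we give a polynomial-time checkable problem that can be enumerated with $s(n)$ bits of memory and no precomputation, but not with $s(n)-1$ bits after any precomputation. We also show that polynomial memory and precomputation suffice to enumerate the models of a Horn formula.

## 1 Introduction

An enumeration algorithm lists all solutions of an instance without repetition. Since the list may be exponentially long, efficiency is usually measured by the delay between consecutive outputs. The standard tractable class is $\mathbf{DelayP}$, where this delay is polynomial [JYP88].

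To compare problems inside $\mathbf{DelayP}$, Creignou, Durand and Vollmer [CDV22] let an $\mathbf{AC}^0$ circuit compute each solution from the previous one. Their basic class $\mathbf{Del}\cdot\mathbf{AC}^0$ can be extended by two resources:

- a polynomial-time precomputation, indicated by the subscript $\mathbf P$;
- a constant or polynomial number of memory bits passed between steps, indicated by the superscript $\mathrm c$ or $\mathrm P$.

Without precomputation, they proved that the three levels of memory give three different classes. These proofs make the enumerator compute the parity of its input, so they fail once precomputation is allowed. For that case they obtained the following result [CDV22, Sect. 5.2]:
$$\mathbf{NP}\ne\mathbf{PSPACE}\quad\Longrightarrow\quad \mathbf{Del}^{\mathrm c}\cdot\mathbf{AC}^0\not\subseteq \mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0 .$$
The separating relation is built from a $\mathbf{PSPACE}$-complete set. They asked for a separation by a polynomial-time checkable relation, or for an unconditional one. They also left open whether polynomial memory is stronger than constant memory after precomputation. Their unconditional lower bounds for Gray codes apply only when the output order is prescribed. We know of no later progress on these questions. (Our comparisons are with the 2022 text; we have not checked them against the full journal version of 2025.)

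We answer all three questions. Our main result, Theorem 10, says that **$s(n)$ bits of memory without precomputation cannot be replaced by $s(n)-1$ bits with arbitrary precomputation**, for every easily computable $s$ between $1$ and $n^{1-\varepsilon}$. The relation is polynomial-time checkable. The lower bound holds for every output order, and against non-uniform constant-depth circuits of subexponential size. In particular,
$$\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0\subsetneq \mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0\subsetneq \mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0 .$$

On the algorithmic side, we show that the largest of these classes contains every problem with a polynomial-time extension test. This includes Horn satisfiability, for which [CDV22] had no upper bound better than $\mathbf{DelayP}$.

The hard problem lists the terms of many arithmetic progressions. One term hides the common difference and two terms reveal it, as in Shamir's secret sharing [Sha79]. To move within a progression, the enumerator must therefore remember the difference. To make jumps between progressions useless, we choose their parameters by a hash function contained in the instance. A direct counting argument cannot analyse this choice, because the enumerator may be much larger than the instance. We first restrict the enumerator to subcubes on which it has a short description, and count only these descriptions.

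Several ingredients come from earlier work. Using extra solutions to gain computation time is an idea of [CDV22]. Simplifying an $\mathbf{AC}^0$ tampering function by random restrictions is a method from the theory of non-malleable codes [CL17, BDGMT18]. So is defeating a small family of tampering functions by a random or boundedly independent construction [CG14, FMVW14]. Our upper bound combines flashlight search (see [MS19]) with parallel backtracking [KZ93] and with the familiar buffering of solutions (see [CS23]).

Section 2 collects the tools, and Sect. 3 defines the classes. Section 4 gives the example problems and their algorithms. The lower bounds are proved in Sect. 5, and Sect. 6 lists what remains open.

## 2 Preliminaries

For a polynomially balanced predicate $R$, the problem $\mathrm{Enum}\cdot R$ asks, given $x$, for a repetition-free list of $\mathrm{Sol}_R(x)=\{y: R(x,y)\}$. It is *polynomial-time checkable* if $R\in\mathbf P$. We write $n=|x|$, take logarithms to base 2, and identify integers with binary words of a fixed length.

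Circuit families are DLOGTIME-uniform unless stated otherwise; see [Vol99]. Addition, comparison and table look-up are in $\mathbf{AC}^0$. Multiplication of $m$-bit integers, and multiplication in $\mathbb F_{2^m}$, have fan-in two circuits of size $m(\log m)^{O(1)}$ [GG13].

A *subcube* of $\{0,1\}^m$ is obtained by fixing some coordinates, and its dimension is the number of remaining ones. A function on a subcube is *$q$-simple* if each output bit has a decision tree of depth at most $q$. A *$p$-random restriction* leaves each variable free with probability $p$ and otherwise gives it a uniform value, independently for all variables.

We use the multi-switching lemma of Håstad [Hås14] and Rossman [Ros17], in the multi-output form of Bene Watts, Kothari, Schaeffer and Tal. Their statement has the better exponent $d-1$ in place of $d$.

**Lemma 1** [WKST19]**.** *For all $d,q\ge1$ there is a constant $c$ with the following property. Let $F:\{0,1\}^m\to\{0,1\}^M$ have a circuit of depth $d$ and size at most $S$, let $r\geq1$, and put $p=1/(cM^{1/q}(\log S)^d)$. With probability at least $1-S2^{-r}$ over a $p$-random restriction, there is a decision tree of depth at most $2r$ on the free variables such that $F$ is $q$-simple on the subcube of each leaf.*

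We also need a standard moment bound (compare [BR94]).

**Lemma 2.** *Let $Q\ge 2$ be even, and let $X$ be a sum of at most $K$ random variables that are $Q$-wise independent and take values in $\{0,1\}$. For every $\theta>0$,*
$$\Pr[X\ge \mathbb E X+\theta]\le (Q^2K/\theta^2)^{Q/2}.$$

*Proof.* Expand $\mathbb E(X-\mathbb EX)^Q$ as a sum over $Q$-tuples of centred variables. A tuple in which some variable occurs exactly once contributes $0$. Every other tuple contributes at most $1$ and involves at most $Q/2$ variables. There are at most $K^{Q/2}Q^Q$ such tuples. Apply Markov's inequality. ∎

## 3 Delay Classes with Bounded Memory

### 3.1 Counting Memory Bits

We use the model of [CDV22], with an explicit bound on the memory.

**Definition 3** [$\mathbf{AC}^0$-delay with $T$-precomputation and $s$ bits of memory]**.** Let $s:\mathbb N\to\mathbb N$ and let $T$ be a complexity class. The problem $\mathrm{Enum}\cdot R$ belongs to $\mathbf{Del}^{[s]}_T\cdot\mathbf{AC}^0$ if there are a map $x\mapsto x^*$ computable in $T$ and $\mathbf{AC}^0$ families $C,D$ as follows. For every $x$ there are an ordering $y_1,\dots,y_K$ of $\mathrm{Sol}_R(x)$ and words $b_1,\dots,b_K$ of length at most $s(n)$ such that

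- $C(x^*)=y_1b_1$;
- $C(x^*,y_jb_j)=y_{j+1}b_{j+1}$ for $j<K$;
- $C(x^*,y_Kb_K)=y_Kb_K$;
- $D(y_jb_j)=y_j$ for all $j$.

If the subscript is omitted, then $x^*=x$. The subscript $\mathrm{all}$ means that $x^*$ is an arbitrary word of polynomial length depending on $x$, and that the circuits may be non-uniform.

The classes of [CDV22] with no memory, constant memory and polynomial memory are obtained by taking $s=0$, the union over all constants $s$, and the union over all polynomials $s$.

Tuples, circuits and words of varying length are encoded in a standard way, so that their components can be read in $\mathbf{AC}^0$. An empty solution set is reported by a special first output. Finitely many input lengths can always be handled by a table, and we ignore them.

### 3.2 Relation to Polynomial Delay

Polynomial memory allows a deep computation to run while earlier results are being output.

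**Lemma 4.** *Suppose that from $x$ one can compute in polynomial time a word $z_0$, a fan-in two circuit $B$ with $|z_0|$ inputs and outputs, and a unary number $L$ larger than the depth of $B$. Put $z_{j+1}=B(z_j)$. Suppose that there is an ordering $y_1,\dots,y_K$ of $\mathrm{Sol}_R(x)$ such that, whenever $jL\le K$, the word $z_j$ starts with $L$ slots holding $y_{jL+1},\dots,y_{jL+L}$, where slots of index beyond $K$ are blank. Then $\mathrm{Enum}\cdot R\in\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$.*

*Proof.* The precomputation produces $z_0$, $B$ and $L$. The memory holds a counter $h\in\{1,\dots,L\}$ and one bit for each gate of $B$. We maintain the following invariant: when the current solution is $y_{jL+h}$, the input gates hold $z_j$, and every gate of depth less than $h$ holds its value on $z_j$. Input gates have depth $0$. We start with $z_0$ and $h=1$.

- If $h<L$, look at slot $h+1$, and stop if it is blank. Otherwise output it, increment $h$, and recompute all non-input gates in parallel from the stored bits of their predecessors.
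- If $h=L$, the output gates hold $z_{j+1}$. Stop if its first slot is blank. Otherwise output that slot, copy $z_{j+1}$ to the input gates and set $h=1$.

Each step preserves the invariant and consists of parallel table look-ups. ∎

**Theorem 5.** *If $\mathbf P=\mathbf{NC}$, then $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$ is the class of problems that can be enumerated with polynomial delay in polynomial space.*

*Proof.* The inclusion from left to right is immediate. Conversely, take an enumerator with polynomial delay and space. Let $z_j$ consist of $L$ slots and the configuration reached after their contents have been output. The map $(x,1^L,z_j)\mapsto z_{j+1}$ is computable in polynomial time. By hypothesis it has uniform circuits of polynomial size and depth $(\log(n+L))^{O(1)}$. For $L=n$ and large $n$, Lemma 4 applies. ∎

## 4 Examples

### 4.1 Satisfiability and Other Extension Problems

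Call a word *extendable* for $x$ if it is a prefix of a solution of $x$.

**Theorem 6.** *Suppose that all solutions of $x$ have the same polynomial-time computable length $N$, and that extendability is decidable in polynomial time. Then $\mathrm{Enum}\cdot R\in\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$, even in lexicographic order.*

*Proof.* In polynomial time we construct, for each $j\le N$, a circuit that tests extendability of words of length $j$. Let $e=n^{O(1)}$ bound their sizes. We now build a circuit $B$ that maps a solution $y$ to the next $L$ solutions.

Let $E_j$ be the set of extendable words of length $j$ that are lexicographically at least the length-$j$ prefix of $y$. Let $\Lambda_j$ list the first $L+1$ elements of $E_j$, or all of them if there are fewer. Every word of $E_j$ has a one-bit extension in $E_{j+1}$, and every word of $E_{j+1}$ arises in this way. Hence $\Lambda_{j+1}$ contains only extensions of words in $\Lambda_j$. It is computed as follows.

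- Write down, in order, the two extensions of each word of $\Lambda_j$.
- Mark in parallel those that belong to $E_{j+1}$.
- For each marked word count the marked words before it, and use these ranks to select the first $L+1$.

This takes depth $O(e+N+\log^2L)$ and size polynomial in $n$ and $L$. The list $\Lambda_0$ contains only the empty word, and $\Lambda_N$ consists of $y$ and the next $L$ solutions, as far as they exist. So $B$ has depth $O(N(e+N+\log^2L))$, which is less than $L$ if $L$ is a sufficiently large polynomial in $n$.

Let $z_0$ hold the first $L$ solutions, found by ordinary flashlight search, and let $B$ read $y$ from the last slot. Lemma 4 finishes the proof. ∎

Fixing variables in a Horn formula gives a Horn formula, and Horn satisfiability is in $\mathbf P$. Thus we obtain:

**Corollary 7.** Enum-Horn-Sat *belongs to $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$.*

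The next problem shows that the memory in Theorem 6 cannot be made much smaller than linear.

> **Enum-Table**
> Input: a Boolean circuit $\Gamma$
> Output: an enumeration of the words $v\,\Gamma(v)$, for all inputs $v$ of $\Gamma$

**Theorem 8.** Enum-Table *belongs to $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$. It does not belong to $\mathbf{Del}^{[s]}_{\mathrm{all}}\cdot\mathbf{AC}^0$ if $s(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.*

The upper bound is a case of Theorem 6. The lower bound is proved in Sect. 5.3.

### 4.2 Arithmetic Progressions

Call $s:\mathbb N\to\mathbb N$ *admissible* if $s(n)\geq1$, the map $1^n\mapsto1^{s(n)}$ is in $\mathbf{AC}^0$, and $s(n)\le n^{1-\varepsilon}$ for some $\varepsilon>0$ and all large $n$. Examples are the positive constants, $\lfloor\log n\rfloor+1$ and $\lceil\sqrt n\rceil$.

Let $1\le s\le t$, and let $H$ be a fan-in two circuit with $m$ inputs and $2t+s$ outputs. Write $H(u)=(\alpha(u),\sigma(u))$, where $0\le\alpha(u)<2^{2t}$ and $0\le\sigma(u)<2^s$. Put
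$$\lambda_i(u)=\alpha(u)+i\,\sigma(u)\bmod 2^{2t}\qquad(0\le i<2^t).$$
A *triple* is a word $(u,i,a)$ whose components have $m$, $t$ and $2t$ bits. It is *valid* if $a=\lambda_i(u)$. There are $2^{m+t}$ valid triples.

Suppose that $H$ has $g$ gates, listed in topological order, with values $v_1(u),\dots,v_g(u)$ on input $u$. We define two kinds of words:

- a *term* is a valid triple followed by $0^{2g+1}$;
- a *trace* is a word $u\,0^{3t}\,1^{j+1}0^{g-j}\,v_1(u)\cdots v_j(u)\,0^{g-j}$ with $0\le j\le g$.

For admissible $s$ we consider the following problem.

> **Enum-Prog$_s$**
> Input: a word of length $n$ encoding, possibly with padding, unary numbers $m$ and $t\ge s(n)$, and a circuit $H$ with $m$ inputs and $2t+s(n)$ outputs
> Output: an enumeration of all terms and traces of $H$

We pad all solutions with zeros to length $8n-s(n)$. For a malformed input, the zero word is the only solution. The problem is clearly polynomial-time checkable.

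**Theorem 9.** *For admissible $s$,* Enum-Prog$_s$ *belongs to $\mathbf{Del}^{[s]}\cdot\mathbf{AC}^0$.*

*Proof.* We run through the words $u$ in lexicographic order. For each $u$ we list first its traces and then its terms. The memory has exactly $s(n)$ bits, which are zero while traces are listed. The first output is trace $0$ of $u=0^m$.

- From trace $j<g$ of $u$, obtain trace $j+1$ by evaluating one gate.
- From trace $g$, read off $\alpha(u)$ and $\sigma(u)$. Output the term $(u,0,\alpha(u))$ and store $\sigma(u)$ in the memory.
- From the term $(u,i,a)$ with $i<2^t-1$, go to $(u,i+1,a+\sigma(u)\bmod 2^{2t})$, keeping the memory.
- From the last term of $u$, go to trace $0$ of the next word and clear the memory. Stop if $u=1^m$.

All steps are in $\mathbf{AC}^0$. Solution and memory together have length $8n$, so $D$ can determine $s(n)$ and remove the memory. ∎

## 5 Separations of Delay Classes

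We now show that the algorithm of Theorem 9 cannot save a single bit.

**Theorem 10.** *For every admissible $s$, the polynomial-time checkable problem* Enum-Prog$_s$ *belongs to*
$$\mathbf{Del}^{[s]}\cdot\mathbf{AC}^0\ \setminus\ \mathbf{Del}^{[s-1]}_{\mathrm{all}}\cdot\mathbf{AC}^0 .$$
*Moreover, there is $\gamma>0$ such that, for every $d$, the lower bound holds at all sufficiently large lengths $n$ against circuits of depth $d$ and size $2^{n^{\gamma/d}}$.*

Throughout this section, fix $0<\varepsilon\le1/2$ and an integer $s$ with $1\le s\le n^{1-\varepsilon}$. Put
$$t=2\lceil n^{1-\varepsilon}\rceil,\qquad m=\lceil n^{1-2\varepsilon/3}\rceil,\qquad M=m+3t,\qquad Q=2\lceil n^{\varepsilon/2}\rceil,\qquad q=\lceil 8/\varepsilon\rceil .$$
We assume that $n$ is large in terms of $\varepsilon$ and, in Sect. 5.2, of $d$. In particular, $s\le t/2$ and $2t+s\le m$ and $M\le 2m\le n$.

### 5.1 Choosing the Instance

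A *test* is a tuple $(A,F,i,a)$, where

- $A\subseteq\{0,1\}^m$ is a subcube of dimension at least $21t$;
- $F$ is a $q$-simple map from $A$ to triples;
- $0\le i<2^t$ and $0\le a<2^{2t}$.

Given $H$, a point $u\in A$ is a *hit* if $(u,i,a)$ and $F(u)$ are two distinct valid triples.

**Lemma 11.** *There is a circuit $H$ with $m$ inputs, $2t+s$ outputs and a description of length $n^{1-\varepsilon/6}(\log n)^{O(1)}$ that has the following property. For every test $(A,F,i,a)$ and every set $G$ of hits on which $F$ is injective,*
$$|G|\le\bigl(2^{-2t-s}+2\cdot2^{-4t}\bigr)\,|A| .$$

*Proof.* Choose a uniformly random polynomial of degree less than $2Q$ over $\mathbb F_{2^m}$, and let $H(u)$ be the first $2t+s$ bits of its value at $u$. The values $H(u)$ are uniform and $2Q$-wise independent. By Horner's rule, $H$ has a circuit with $Qm(\log m)^{O(1)}$ gates, which gives the stated description length.

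Fix a test and a point $u\in A$. We claim that
$$\Pr_H[u\text{ is a hit}]\le2^{-2t-s}.\tag{1}$$
Let $F(u)=(u',i',a')$. There are three cases.

- If $u'\ne u$, then $\lambda_i(u)$ and $\lambda_{i'}(u')$ are independent and uniform. The probability is $2^{-4t}\le 2^{-2t-s}$.
- If $u'=u$ and $i'=i$, the two triples cannot be both valid and distinct.
- If $u'=u$ and $i'\neq i$, a hit requires $(i'-i)\sigma(u)\equiv a'-a\pmod{2^{2t}}$. For distinct $\sigma_1,\sigma_2\in[0,2^s)$ we have $0<|(i'-i)(\sigma_1-\sigma_2)|<2^{2t}$. So at most one value of $\sigma(u)$ satisfies the congruence. That value determines $\alpha(u)$, and hence at most one of the $2^{2t+s}$ values of $H(u)$ gives a hit.

This proves (1).

Let $\varphi(u)$ be the first component of $F(u)$, and put $\Delta=2^{5t}$. Call $u\in A$ *light* if at most $\Delta$ points of $A$ are mapped by $\varphi$ to $\varphi(u)$, and *heavy* otherwise. This does not depend on $H$.

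We first count the light hits. Whether $u$ is a hit depends only on $H(u)$ and $H(\varphi(u))$. Join two distinct light points $u,v$ by an edge if $\{u,\varphi(u)\}$ and $\{v,\varphi(v)\}$ intersect. A light point $u$ has at most one neighbour with $v=\varphi(u)$, at most $\Delta$ with $\varphi(v)=u$, and at most $\Delta-1$ with $\varphi(v)=\varphi(u)$. The graph therefore has a proper colouring with at most $2\Delta+1\le3\Delta$ colours. Within one colour class, the indicators of being a hit are $Q$-wise independent.

Apply Lemma 2 with $K=|A|$ and $\theta=2^{-4t}|A|/(3\Delta)$. The number of hits in a given class exceeds its mean by $\theta$ or more with probability at most
$$\bigl(9Q^2\,2^{18t}/|A|\bigr)^{Q/2}\le\bigl(9Q^2\,2^{-3t}\bigr)^{Q/2}\le2^{-tQ}.$$
We sum over the classes and use (1). Except with probability $3\Delta\,2^{-tQ}\le2^{-tQ/2}$, the test has at most
$$\bigl(2^{-2t-s}+2^{-4t}\bigr)|A|\tag{2}$$
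light hits.

Next we count the tests. There are $3^m$ subcubes, $2^{3t}$ pairs $(i,a)$, and at most $(m+2)^{2^{q+1}}$ decision trees for each of the $M$ output bits. Since $q$ is a constant, the number of tests is $2^{O(m\log m)}$. On the other hand, $tQ/2\ge n^{1-\varepsilon/2}$ and $m\log m=o(n^{1-\varepsilon/2})$. Hence some $H$ satisfies the bound (2) for all tests simultaneously. Fix such an $H$.

It remains to count the heavy points of $G$. On heavy points, $\varphi$ takes at most $|A|/\Delta$ values, and each value is the first component of exactly $2^t$ valid triples. Since $F$ maps $G$ injectively to valid triples, $G$ contains at most $2^t|A|/\Delta=2^{-4t}|A|$ heavy points. Adding this to (2) proves the lemma. ∎

### 5.2 The Lower Bound

The circuit $H$ was chosen without reference to any enumerator. The next lemma reduces an arbitrary constant-depth circuit to tests. Fix a depth $d$ and put $S=2^{n^{\varepsilon/(8d)}}$.

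**Lemma 12.** *Let $F:\{0,1\}^m\to\{0,1\}^M$ have a circuit of depth $d$ and size at most $S$. Then there are pairwise disjoint subcubes of dimension at least $21t$, on each of which $F$ is $q$-simple, and which cover all but a fraction $2^{-4t}$ of $\{0,1\}^m$.*

*Proof.* Apply Lemma 1 with $r=5t$. We have $M^{1/q}\le n^{\varepsilon/8}$ and $(\log S)^d=n^{\varepsilon/8}$, so
$$pm\ge n^{1-11\varepsilon/12}/c\ge100t .$$
By the Chernoff bound, fewer than $50t$ variables stay free with probability at most $e^{-pm/8}\le2^{-5t}$.

Call a restriction *good* if it leaves at least $50t$ variables free and the decision tree of Lemma 1 exists. Since $\log S=o(t)$, a restriction fails to be good with probability at most $(S+1)2^{-5t}\le2^{-4t}$. By averaging, there is a set of free variables for which at most a fraction $2^{-4t}$ of the assignments to the other variables are not good.

For each good assignment, take the subcubes at the leaves of its decision tree. These subcubes are disjoint, have dimension at least $50t-10t$, and cover the required fraction of the cube. ∎

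We state the lower bound in a form that does not mention memory. It says that at least $2^s$ circuits are needed to compute all successors, even if an oracle selects the circuit to use at each step.

**Proposition 13.** *Let $H$ be as in Lemma 11 and let $N\ge M$. Let $Y\subseteq\{0,1\}^N$ consist of the words $z0^{N-M}$ for all valid triples $z$, together with at most $(n+1)2^m$ other words. Let $y_1,\dots,y_K$ be any ordering of $Y$. Suppose that $f_1,\dots,f_W$ are circuits of depth $d$ and size at most $S$ such that*
$$y_{j+1}\in\{f_1(y_j),\dots,f_W(y_j)\}\qquad\text{for all }j<K.$$
*Then $W\ge2^s$.*

*Proof.* Suppose that $W\le2^s-1$. We call the words $z0^{N-M}$ with $z$ valid *terms*, and identify them with their triples. We count the terms according to what follows them.

For $b\le W$, $i<2^t$ and $a<2^{2t}$, let $G_{b,i,a}$ be the set of all $u$ such that $(u,i,a)$ is a term, its successor is a term, and $f_b$ computes that successor. Let $F(u)$ be the first $M$ output bits of $f_b$ on the word $(u,i,a)0^{N-M}$. Then $F$ has a circuit of depth $d$ and size at most $S$.

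Since the ordering has no repetitions, a word differs from its successor, and different words have different successors. Thus $F$ is injective on $G_{b,i,a}$. Moreover, for each subcube $A$ given by Lemma 12, all points of $G_{b,i,a}\cap A$ are hits of the test $(A,F|_A,i,a)$. We apply Lemma 11 to every such subcube and add the uncovered points. This gives
$$|G_{b,i,a}|\le\bigl(2^{-2t-s}+3\cdot2^{-4t}\bigr)2^m .$$
Now sum over the $W\cdot2^{3t}$ choices of $(b,i,a)$. Since $3W\le2^t$, the number of terms followed by a term is at most
$$2^{m+t}\bigl(W2^{-s}+3W2^{-2t}\bigr)\le2^{m+t}\bigl(W2^{-s}+2^{-t}\bigr).$$

Every remaining term is either last in the ordering or followed by one of the other words. There are at most $(n+1)2^m+1\le(n+2)2^m$ such terms. As there are $2^{m+t}$ terms in total,
$$1\le W2^{-s}+(n+3)2^{-t}\le1-2^{-s}+(n+3)2^{-t}.$$
Therefore $2^{t-s}\le n+3$. This is false for large $n$, because $t-s\ge t/2\ge\sqrt n$. ∎

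### 5.3 Consequences

*Proof of Theorem 10.* Membership is Theorem 9. For the lower bound, choose $\varepsilon\le1/2$ with $s(n)\le n^{1-\varepsilon}$ for all large $n$, and put $\gamma=\varepsilon/8$. For large $n$, encode $m$, $t$ and the circuit $H$ of Lemma 11, with $s=s(n)$, as an instance $x$ of length $n$. Its solutions have length $N=8n-s$. They are the terms and at most $(n+1)2^m$ traces.

Suppose that circuits of depth $d$ and size at most $S$ enumerate these solutions with at most $s-1$ bits of memory. For each memory word $b$ that occurs, hardwire $x^*$ and $b$, and let $f_b(y)$ be the first $N$ bits of $C(x^*,yb)$. Then $y_{j+1}=f_{b_j}(y_j)$ for all $j<K$. There are only $2^s-1$ words of length at most $s-1$, which contradicts Proposition 13. Every polynomial is eventually smaller than $S$, so the problem is not in $\mathbf{Del}^{[s-1]}_{\mathrm{all}}\cdot\mathbf{AC}^0$. ∎

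*Proof of the lower bound in Theorem 8.* After decreasing $\varepsilon$, we may assume that $\varepsilon\le1/2$ and that the enumerator uses fewer than $s=\lfloor n^{1-\varepsilon}\rfloor$ bits for all large $n$. Take $H$ from Lemma 11, and let $\Gamma$ compute $(u,i)\mapsto\lambda_i(u)$. It consists of $H$, one integer multiplier and one adder. Its description is therefore shorter than $n$ and can be padded to length $n$. The table of $\Gamma$ is exactly the set of valid triples. Hardwiring as above contradicts Proposition 13 with $N=M$. ∎

**Corollary 14.** *All inclusions in Fig. 1 are strict, and no inclusion holds among the six classes other than those implied by the figure. Each non-inclusion is witnessed by a polynomial-time checkable problem.*

*Proof.* Theorem 10 with $s=1$ gives $\mathbf{Del}^{\mathrm c}\cdot\mathbf{AC}^0\not\subseteq\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$. With $s=\lceil\sqrt n\rceil$ it gives $\mathbf{Del}^{\mathrm P}\cdot\mathbf{AC}^0\not\subseteq\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0$. So no class is contained in a class with less memory.

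As observed in [CDV22], the problem whose only solution is the parity of the input lies in $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$, and by [FSS84] it lies outside $\mathbf{Del}^{\mathrm P}\cdot\mathbf{AC}^0$. So no class with precomputation is contained in one without. ∎

$$\begin{array}{ccccc}
\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0&\longrightarrow&\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0&\longrightarrow&\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0\\
\uparrow&&\uparrow&&\uparrow\\
\mathbf{Del}\cdot\mathbf{AC}^0&\longrightarrow&\mathbf{Del}^{\mathrm c}\cdot\mathbf{AC}^0&\longrightarrow&\mathbf{Del}^{\mathrm P}\cdot\mathbf{AC}^0
\end{array}$$

**Figure 1.** The classes with at most polynomial memory. Arrows are strict inclusions. In the top row, the strictness of the first arrow was known only if $\mathbf{NP}\ne\mathbf{PSPACE}$, and that of the second was open.

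## 6 Conclusion

The inclusions among the six classes of Fig. 1 are now determined without any hypothesis. Up to $n^{1-\varepsilon}$ bits, each additional bit of memory gives a larger class, with or without precomputation.

Our argument draws its randomness from the instance, so it does not reach memory bounds $s(n)\ge n$. It would be interesting to extend the hierarchy to all polynomials. We have not treated the classes with unbounded memory. By Theorem 5, separating $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$ from polynomial delay with polynomial space would also separate $\mathbf P$ from $\mathbf{NC}$.

The conjecture of [CDV22] that Enum-Horn-Sat is not in $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$ remains open. Corollary 7 shows that a lower bound for this problem must depend on limiting the memory. Models of a Horn formula can be recognised in $\mathbf{AC}^0$, whereas our terms conceal the computation that certifies them. A natural next step is therefore to prove Theorem 10 for a relation checkable in $\mathbf{AC}^0$.

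## References

[BDGMT18] M. Ball, D. Dachman-Soled, S. Guo, T. Malkin, L.-Y. Tan. Non-malleable codes for small-depth circuits. FOCS 2018.

[BR94] M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.

[CDV22] N. Creignou, A. Durand, H. Vollmer. Enumeration classes defined by circuits. MFCS 2022, LIPIcs 241, 38:1–38:14; arXiv:2205.00539. Journal version: ACM Transactions on Computation Theory, 2025.

[CG14] M. Cheraghchi, V. Guruswami. Capacity of non-malleable codes. ITCS 2014.

[CL17] E. Chattopadhyay, X. Li. Non-malleable codes and extractors for small-depth circuits, and affine functions. STOC 2017; ECCC TR16-180.

[CS23] F. Capelli, Y. Strozecki. Geometric amortization of enumeration algorithms. STACS 2023; see also arXiv:2108.10208.

[FMVW14] S. Faust, P. Mukherjee, D. Venturi, D. Wichs. Efficient non-malleable codes and key-derivation for poly-size tampering circuits. EUROCRYPT 2014.

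[FSS84] M. Furst, J. Saxe, M. Sipser. Parity, circuits, and the polynomial-time hierarchy. Mathematical Systems Theory 17, 1984.

[GG13] J. von zur Gathen, J. Gerhard. *Modern Computer Algebra*, 3rd ed. Cambridge University Press, 2013.

[Hås14] J. Håstad. On the correlation of parity and small-depth circuits. SIAM Journal on Computing 43(5), 2014.

[JYP88] D. S. Johnson, M. Yannakakis, C. H. Papadimitriou. On generating all maximal independent sets. Information Processing Letters 27(3), 1988.

[KZ93] R. M. Karp, Y. Zhang. Randomized parallel algorithms for backtrack search and branch-and-bound computation. Journal of the ACM 40(3), 1993.

[MS19] A. Mary, Y. Strozecki. Efficient enumeration of solutions produced by closure operations. Discrete Mathematics and Theoretical Computer Science, 2019; arXiv:1712.03714.

[Ros17] B. Rossman. An entropy proof of the switching lemma and tight bounds on the decision-tree size of $\mathrm{AC}^0$. Manuscript, 2017.

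[Sha79] A. Shamir. How to share a secret. Communications of the ACM 22(11), 1979.

[Vol99] H. Vollmer. *Introduction to Circuit Complexity*. Springer, 1999.

[WKST19] A. Bene Watts, R. Kothari, L. Schaeffer, A. Tal. Exponential separation between shallow quantum circuits and unbounded fan-in shallow classical circuits. STOC 2019; arXiv:1906.08890.
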